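# Matter in a Sum Over All Lattice Geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Models of dynamical geometry built from elementary cells contain exponentially many configurations, very few of which resemble a smooth space. An ideal gas has been found to select the square from a one-parameter family of rectangles. It is proved here that, at low temperature, the same gas selects a Euclidean ball from the sum over all connected arrangements of $V$ cubic cells, in every dimension $d\ge2$. For $N$ particles the ball has volume $\min(V,N/\log\kappa)$, where $\kappa$ is the growth constant of lattice animals. The geometry as a whole therefore becomes round at the sharp critical density $\log\kappa$. The surface tension generated by the gas is computed and is isotropic.

## 1. Introduction

Atomistic approaches to quantum gravity replace the integral over geometries by a sum over arrangements of building blocks. With matter included, the partition function has the form
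$$Z=\sum_{X\in\mathcal C}Z_{\rm matter}(X),$$
and a basic question is whether typical configurations look like an isotropic space. Konopka [1] showed numerically that matter can bring this about. In his model $\mathcal C$ consists of rectangles of area $A$, and the matter is a Maxwell–Boltzmann gas with Dirichlet boundary conditions. At positive density the aspect ratio tends to one and its fluctuations vanish.

That model has only about $\sqrt A$ configurations, so their entropy cannot compete with the matter. The same issue is absent from spectral shape optimization, where a single best domain is sought. There it is known that optimal cuboids approach the cube [2, 3], that optimal convex domains for Riesz means approach the ball [4], and that the ball maximizes the one-particle partition function among all domains of given volume [5]. These results do not determine the outcome of a sum over all shapes. The entropy of such a sum is proportional to the volume, whereas the advantage of a ball over a cube is proportional only to the surface area.

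The purpose of this paper is to carry out that sum, with the same matter as in [1] and with no restriction on shape or topology. The main result is that the gas fills a Euclidean ball whose volume can be computed. Above a critical density the ball is the whole geometry. Below it, the remaining cells form a thin halo that contains almost no matter. The result holds when the thermal wavelength is large compared with $(\log V)^2$ and small compared with the radius of the ball. For geometries without holes, roundness above the critical density is also proved in the thermodynamic limit at fixed low temperature.

Sec. 2 defines the geometries and shows that they are not round in the absence of matter. Sec. 3 adds particles and states the results. Sec. 4 derives the surface energy induced by the particles and compares it with the entropy. Sec. 5 completes the proofs, and Sec. 6 discusses related work and limitations.

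## 2. Lattice Geometries

### 2.1 Sum Over Lattice Animals

Fix $d\ge2$ and set the minimal length to one. The letters $c,C$ denote positive constants that depend only on $d$. Sites of $\mathbb Z^d$ are identified with closed unit cubes, called cells. An *animal* is a finite set $X$ of cells connected through faces, and its geometry $\Omega$ is the interior of their union.

Let $\mathcal C_V$ be the set of animals with $V$ cells, up to translation. Each is positioned with its lexicographically first cell at the origin. Let $\mathcal C_V^0\subset\mathcal C_V$ consist of the *hole-free* animals, those for which $\mathbb Z^d\setminus X$ is connected. In two dimensions these are the self-avoiding polygons of area $V$.

Write $a_k=|\mathcal C_k|$ and $a_0=1$. Two animals can be concatenated by placing the first cell of one next to the last cell of the other, in the first coordinate direction. This gives $a_{j+k}\ge a_ja_k$, and hence [6]
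$$\kappa=\lim_k a_k^{1/k}\in[2,\infty),\qquad a_k\le\kappa^k. \tag{1}$$
Put $\mu=\log\kappa$. In two dimensions, series estimates give $\mu\approx1.40$ [7].

A matching lower bound is needed. Such bounds are known for lattice trees [8] and polyominoes [9]. The following version of the splitting argument covers all $d$.

**Lemma 1.** $a_k\ge\kappa^k e^{-C\log^2(k+1)}$.

*Proof.* It suffices to find, for every $k\ge1$, an integer $j\in[k/2d,k]$ with $a_j\ge\kappa^j/(4edk^3)$. The lemma then follows by applying $a_k\ge a_ja_{k-j}$ at most $C\log(k+1)$ times. Suppose that no such $j$ exists.

Take an animal with $V>k$ cells and a rooted spanning tree. Among the vertices whose branch has more than $k$ cells, choose one with the smallest branch. One of its children carries a branch of size in $[k/2d,k]$. Cut that branch off, and repeat until at most $k$ cells remain. This produces $r\ge V/k$ pieces.

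The animal can be rebuilt from three sets of data:

- the shapes of the pieces, in breadth-first order;
- the cell by which each non-root piece is attached;
- the $r-1$ pairs (cell, direction), out of $2dV$, at which attachments occur.

The last item allows at most $(2edV/r)^r\le(2edk)^r$ choices. Give a piece with $j$ cells the weight $\kappa^{-j}$. Summing over a non-root piece and its attaching cell gives at most $1/(4edk)$, and summing over the root piece gives at most $k$. Therefore
$$a_V\kappa^{-V}\le\sum_{r\ge V/k}(2edk)^r\,k\,(4edk)^{1-r}\le8edk^2\,2^{-V/k},$$
which contradicts (1) as $V\to\infty$. ∎

### 2.2 Geometric Observables

Roundness is measured by the asymmetry
$$\mathcal A=\min_B\frac{|\Omega\triangle B|}{V},$$
where $B$ runs over balls of volume $V$. To extend the aspect ratio of [1], let $L_e$ be the distance between the lower and upper quartiles of $e\cdot x$ for $x$ uniform in $\Omega$. For a rectangle, the ratio of these widths along the two axes is the ratio of the sides. Define
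$$R=\max_{|e|=|e'|=1}L_e/L_{e'},$$
so that all directions are compared.

The distribution functions of $e\cdot x$ for $\Omega$ and for the best ball differ by at most $\mathcal A$. Also, $\Omega$ has diameter at most $CV$, and half its volume lies in a slab of width $L_e$. Hence
$$1\le R\le1+C\mathcal A\ \text{ if }\mathcal A\le c,\qquad R\le CV^d\ \text{ always}. \tag{2}$$

**Lemma 2.** For $0<\alpha<1/10$ and large $V$, at most $e^{C\alpha\log(1/\alpha)V}$ animals in $\mathcal C_V$ have $\mathcal A\le\alpha$.

*Proof.* Let $B^*$ be the set of cells meeting the ball of volume $V$ centred at the origin. After a translation, $|X\triangle B^*|\le2\alpha V$ and $|B^*|\le2V$. The set $B^*\setminus X$ is thus a choice of at most $2\alpha V$ cells out of at most $2V$.

Since $X\cup B^*$ is connected, $X\setminus B^*$ is found by testing, in a fixed order, the neighbours of cells already known to lie in $X\cup B^*$. There are at most $6dV$ tests, with at most $2\alpha V$ positive answers. The binomial bound for these two choices gives the claim. ∎

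Because $a_V\ge2^{V-1}$, a nearly round geometry is exponentially unlikely without matter.

## 3. Particles in Lattice Geometries

### 3.1 Particles as Brownian Loops

Consider $N$ Maxwell–Boltzmann particles of mass $m$ in $\Omega$, with Dirichlet boundary conditions, at inverse temperature $\beta$. Put $t=\beta/m$, and let $\lambda=\sqrt{2\pi t}$ be the thermal wavelength. Let $\xi$ be a Brownian bridge from $0$ to $0$ of duration $t$. The Feynman–Kac formula gives
$$\operatorname{Tr}e^{\beta\Delta_\Omega/2m}=\lambda^{-d}W,\qquad W=\int\varphi(x)\,dx,\qquad \varphi(x)=\mathbb P\big(x+\xi([0,t])\subset\Omega\big).$$
The probability density for the position of a particle is $\varphi/W$. Note that $0\le\varphi\le1_\Omega$ and that $W$ increases with $\Omega$. After dropping the constant $\lambda^{-dN}/N!$, the partition function is
$$Z=\sum_XW(X)^N. \tag{3}$$
Probabilities and averages $\langle\cdot\rangle$ of geometric quantities refer to these weights.

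Two classical facts will be used. The first is the heat trace expansion [10]: for a ball $B$ whose radius is large compared with $\lambda$,
$$W(B)=|B|-(1+o(1))\tfrac\lambda4\operatorname{Per}(B). \tag{4}$$
The second is the quantitative isoperimetric inequality [11]: for a set $G$ of finite perimeter and finite positive volume, there is a ball $B$ of the same volume with
$$\frac{|G\triangle B|^2}{|G|^2}\le C\left(\frac{\operatorname{Per}(G)}{\operatorname{Per}(B)}-1\right). \tag{5}$$

### 3.2 Expected Geometry

A solid region of volume $v$ gives the gas a weight of about $v^N$, and the other cells can be arranged in about $\kappa^{V-v}$ ways. Maximizing the product suggests the definitions
$$v=\min\Big(V,\frac N\mu\Big),\qquad\zeta=\frac Nv\ge\mu,\qquad\Gamma=\frac\lambda4\operatorname{Per}(B_v),$$
where $B_v$ is a ball of volume $v$.

**Theorem.** Let $0<\varepsilon<1$ and $\rho_0>\mu$. There is $K=K(d,\varepsilon,\rho_0)$ with the following property. Assume $\lambda\ge K$, $v\ge K\lambda^d$, and one of the following:

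- **(a)** the sum (3) runs over $\mathcal C_V$, and $\lambda\ge K(\log V)^2$;
- **(b)** the sum (3) runs over $\mathcal C_V^0$, and $N\ge\rho_0V$.

Then
$$\big|\log Z-N\log v-\mu(V-v)+\zeta\Gamma\big|\le\varepsilon\zeta\Gamma. \tag{6}$$
Moreover, with probability at least $1-e^{-c\varepsilon^2\zeta\Gamma}$ there is a ball $B$ of volume $v$ such that
$$|B\setminus\Omega|\le\varepsilon v,\qquad\int\Big|\frac\varphi W-\frac{1_B}v\Big|\,dx\le\varepsilon. \tag{7}$$

Case (a) covers every positive density. It also covers $N\sim V^\alpha$ for every $\alpha>0$, for example with $\lambda=(\log V)^3$. The term $\zeta\Gamma$ in (6) is a surface free energy with tension $\zeta\lambda/4$.

**Corollary.** Let $V\to\infty$ with $N/V\to\rho$.

1. Consider $\mathcal C_V$, with $\lambda/(\log V)^2\to\infty$ and $v/\lambda^d\to\infty$. If $\rho\ge\mu$, then $\langle\mathcal A\rangle\to0$, $\langle R\rangle\to1$ and $\langle R^2\rangle-\langle R\rangle^2\to0$. If $\rho<\mu$, there is $\alpha>0$ such that $\operatorname{Prob}(\mathcal A\le\alpha)\le e^{-\alpha V}$ for large $V$.
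2. Consider $\mathcal C_V^0$, with $\lambda$ fixed and $\rho>\mu$. Then
$$\lim_{\lambda\to\infty}\limsup_{V\to\infty}\big\langle\mathcal A+(R-1)^2\big\rangle=0.$$

The mechanism is as follows. Below the critical density, a cell gains the same amount $\mu$ by joining the gas-filled region or by joining the halo. The volume terms then cancel, and the shape is decided at the surface. There the gas contributes a rotation-invariant tension of order $\lambda$, while the entropy is of lower order. The proof must therefore control the volume terms to surface accuracy, uniformly over all animals.

## 4. Surface Energy from Particles

Throughout this section $\lambda$ is large.

### 4.1 Core and Halo

Set
$$h=\lceil\lambda^{1/2d}\rceil,\qquad n=\lceil\lambda\rceil,\qquad\tau=t/n,\qquad p=c_0h^{-d},$$
with $c_0=(2\pi)^{-d/2}e^{-(\sqrt d+1)^2}$. Then
$$h^d\ge\sqrt\lambda,\qquad pn\ge c\sqrt\lambda,\qquad\tau/h^2\ge c\sqrt\lambda. \tag{8}$$
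Partition the lattice into cubic blocks of side $h$. The *core* $F$ is the union of the blocks entirely contained in $X$, and the *halo* is $Y=X\setminus F$. Every block outside $F$ contains a vacant cell.

For $0\le i<n$ write $\xi_i=\xi(i\tau)$ and $x_i=x+\xi_i$. Let $M=M(x)$ be the number of indices with $x_i\notin F$, and define
$$\mathcal L=\int_F\mathbb E\big[1-e^{-pM(x)/2}\big]\,dx.$$
This quantity depends on $X$ only through $F$. By concavity, for every $k>0$,
$$1-e^{-pM/2}\ge(1-e^{-pk/2})\min(1,M/k). \tag{9}$$
Taking $k=n$ gives
$$\int_F\mathbb E[M/n]\,dx\le2\mathcal L. \tag{10}$$

**Lemma 3.** With $\delta=e^{-c\sqrt\lambda}$, every animal satisfies
$$W\le|F|-\mathcal L+\delta|Y|,\qquad\int_Y\varphi\le2\mathcal L+\delta|Y|.$$

*Proof.* Let $\nu$ be the measure on skeletons $(x_0,\dots,x_{n-1})$ obtained by integrating over $x\in\mathbb R^d$ and averaging over $\xi$. Put $x_n=x_0$. The density of $\nu$ is a constant times a product of identical Gaussians in the differences $x_{i+1}-x_i$. Thus $\nu$ is invariant under cyclic shifts.

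Call a skeleton regular if $|x_{i+1}-x_i|\le\tau/h$ for all $i$. The probability of irregularity is at most $2dn\,e^{-\tau/(2dh^2)}$.

Given the skeleton, the $n$ pieces of the loop are independent bridges. Suppose the skeleton is regular and $x_i\notin F$. At time $h^2$ after leaving $x_i$, the position is Gaussian, with mean within $h$ of $x_i$ and variance in $[h^2/2,h^2]$ per coordinate. It therefore lies in a chosen vacant cell of the block of $x_i$ with probability at least $p$. So a loop with a regular skeleton stays in $\Omega$ with conditional probability at most $(1-p)^M$. For $M=0$ this bound holds without regularity.

Two classes of loops in $\Omega$ are set aside. Those with a regular skeleton and $M=n$ start in $Y$, so they contribute at most $|Y|(1-p)^n$. Those with an irregular skeleton and $M\ge1$ have some $x_i\in Y$, so they contribute at most $n|Y|$ times the probability of irregularity. By (8), the total is at most $\delta|Y|$.

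Put $q(M)=(1-p)^M/(1-M/n)$ for $M<n$. By cyclic invariance, under an integral of a function of $M$ the indicator of $x_0\in F$ can be exchanged with $1-M/n$. Hence
$$W\le\delta|Y|+\int_{M<n}(1-p)^M\,d\nu=\delta|Y|+\int_{x_0\in F}q(M)\,d\nu,$$
$$\int_Y\varphi\le\delta|Y|+\int_{M<n}\frac Mn(1-p)^M\,d\nu=\delta|Y|+\int_{x_0\in F}\frac Mn\,q(M)\,d\nu.$$
The inequality $e^{-pM/2}\le1-M/n$ holds at $M=0$ and, by (8), at $M=n-1$. By convexity it holds in between. Thus $q(M)\le e^{-pM/2}\le1$, and the claims follow from the definition of $\mathcal L$ and (10). ∎

### 4.2 Isotropy of the Surface Energy

Let $b$ be the number of block faces that separate $F$ from its complement. The next lemma bounds $\mathcal L$ from below in two ways. The first controls the entropy. The second gives the Euclidean perimeter with the sharp coefficient of (4).

**Lemma 4.** (i) $bh^d\le C\mathcal L$.

(ii) For each $\eta>0$ there is $C_\eta$ such that, for $\lambda$ large in terms of $\eta$ and $d$, every core $F$ admits a set $G$ of finite perimeter with
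$$\tfrac\lambda4\operatorname{Per}(G)\le(1+\eta)\mathcal L,\qquad|G\triangle F|\le C_\eta\mathcal L.$$

*Proof.* Let $\omega(y)=\int|1_F(x+y)-1_F(x)|\,dx$, which is subadditive in $y$. Inequality (10) says that $n^{-1}\sum_i\mathbb E\,\omega(\xi_i)\le4\mathcal L$. For $n/4\le i\le3n/4$, the density of $\xi_i$ is at least $c\lambda^{-d}$ on $|y|\le2\lambda$. So the mean of $\omega$ over this ball is at most $C\mathcal L$.

Averaging $\omega(y)\le\omega(y')+\omega(y-y')$ over $|y'|\le\lambda$ gives $\omega(y)\le C\mathcal L$ for $|y|\le\lambda$. By subadditivity,
$$\omega(y)\le C(1+|y|/\lambda)\,\mathcal L\quad\text{for all }y. \tag{11}$$
Summing over the coordinate directions gives $\sum_k\omega(he_k)=bh^d$, which proves (i).

For (ii), fix a small $\theta>0$. Split $\{0,\dots,n-1\}$ into $J$ consecutive windows $I_j$, each of size $\lfloor n/J\rfloor$ or $\lceil n/J\rceil$. Let $\bar\xi_j$ be the average of $\xi_i$ over $I_j$.

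For any unit vector $e$, the one-dimensional bridge $e\cdot\xi$ has expected maximum $\sqrt{\pi t/8}=\lambda/4$. This maximum exceeds $\max_je\cdot\bar\xi_j$ by at most the modulus of continuity of the bridge at scale $2t/J$. By Brownian scaling and dominated convergence, $J$ can be fixed in terms of $\theta$ so that, for all $n\ge J$,
$$\mathbb E\max_je\cdot\bar\xi_j\ge(1-\theta)\lambda/4. \tag{12}$$

Put $g(x)=1_F(x)(1-e^{-pM(x)/2})$, so that $\mathbb E\int g=\mathcal L$. Apply (9) with $k=\lfloor n/J\rfloor$. For large $\lambda$ and every $j$,
$$g(x)\ge(1-\theta)\Big[1_F(x)-\frac1{|I_j|}\sum_{i\in I_j}1_F(x+\xi_i)\Big]. \tag{13}$$
For $x\notin F$ this holds because the right side is nonpositive.

Let $\chi$ be a fixed smooth probability density on the unit ball, rescaled to radius $\Lambda\lambda$ with $\Lambda\ge1$. Set $u=\chi*1_F$. Since $\int\chi=1$ and $\int D^2\chi=0$, inequality (11) gives
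$$\|u-1_F\|_1\le C\Lambda\mathcal L,\qquad\|D^2u\|_1\le\frac{C\mathcal L}{\Lambda\lambda^2}. \tag{14}$$
Convolve (13) with $\chi$ and expand $u(x+\xi_i)$ to first order:
$$\chi*g(x)\ge(1-\theta)\big[-\nabla u(x)\cdot\bar\xi_j-r_j(x)\big],\qquad\mathbb E\|r_j\|_1\le C\lambda^2\|D^2u\|_1.$$
Now maximize over $j$ at each $x$, bounding the remainder by $\sum_j|r_j(x)|$. Take expectations and integrate. By (12) and (14),
$$\mathcal L\ge(1-\theta)^2\tfrac\lambda4\|\nabla u\|_1-CJ\mathcal L/\Lambda.$$
Choose $\Lambda$ so that $CJ/\Lambda\le\theta$. By the coarea formula, some level set $G=\{u>s\}$ with $\theta<s<1-\theta$ has $\operatorname{Per}(G)\le\|\nabla u\|_1/(1-2\theta)$. It also satisfies $|G\triangle F|\le\|u-1_F\|_1/\theta$. Taking $\theta$ small in terms of $\eta$ proves (ii). ∎

### 4.3 Entropy of the Surface

The halo must be counted at exactly the rate $\kappa$ per cell, since any excess would overwhelm the surface terms.

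**Lemma 5.** Fix $\eta>0$. In either case of the Theorem, for $K$ large enough,
$$\sum_X\kappa^{-|Y|}e^{-\eta\zeta\mathcal L}\le2V(V+1).$$

*Proof.* Let $\mathcal N(y,b)$ be the number of animals in the ensemble with $|Y|=y$ and $b$ core faces. If $b=0$, then $y=V$ and $\mathcal N\le\kappa^y$. Assume $b\ge1$.

*Case (a).* The core is determined by its faces, which allows at most $(CV)^{db}$ choices. Let $S$ consist of $Y$ and the cells of $F$ that have a face on the boundary of $F$. Then $|S|\le y+bh^{d-1}$.

Since $X$ is connected, every component of $S$ contains one of these boundary cells. The boundary cells along one block face are connected, so $S$ has at most $b$ components. Specify the position, size and shape of each component, and use (1). Since $X=F\cup S$,
$$\mathcal N(y,b)\le\kappa^y\,e^{Cb(h^{d-1}+\log V)}.$$

*Case (b).* Let $F^\circ=\{x:x+\{-1,0,1\}^d\subset F\}$ and $S=X\setminus F^\circ$. Then $|S|\le y+Cbh^{d-1}$. There is no edge between $F^\circ$ and the connected set $\mathbb Z^d\setminus X$. Hence $\mathbb Z^d\setminus X$ is the unique infinite component of $\mathbb Z^d\setminus S$, and $S$ determines $X$.

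Moreover, $S$ is connected. Every block outside $F$ meets the connected set $\mathbb Z^d\setminus X$, so $\mathbb Z^d\setminus F$ is connected, and so is its thickening $\mathbb Z^d\setminus F^\circ$. Every edge and plaquette of $\mathbb Z^d$ has all its vertices in $X$ or all its vertices in $\mathbb Z^d\setminus F^\circ$. These two sets therefore span connected subcomplexes that cover the simply connected complex of vertices, edges and plaquettes. By the Mayer–Vietoris sequence their intersection, which is spanned by $S$, is connected. Thus (1) gives
$$\mathcal N(y,b)\le V\kappa^y\,e^{Cbh^{d-1}}.$$

Finally, Lemma 4(i) gives $\eta\zeta\mathcal L\ge c\eta\mu\,bh^d$. For large $K$ this dominates $Cbh^{d-1}$. In case (a) it also dominates $Cb\log V$, because $\log V\le h^d/\sqrt K$. The sum over $b$ is geometric, and $y$ takes at most $V+1$ values. ∎

## 5. Evaluation of Observables

Fix $0<\eta<1/10$. The symbol $o(1)$ denotes a quantity that tends to zero as $K\to\infty$, uniformly over the allowed $V,N,\lambda$. In both cases of the Theorem,
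$$\Gamma=o(v),\qquad(\log V)^2=o(\Gamma),\qquad\delta|Y|=o(v). \tag{15}$$
For the last statement, note that $\delta V\le1$ in case (a), while $v=V$ in case (b). Put $Z_0=v^N\kappa^{V-v}$.

### 5.1 Bounds on the Partition Function

For a lower bound, choose a ball $B_-$ of volume $v-Cv^{(d-1)/d}$, with $C$ large enough that the set $X_0$ of cells meeting it has at most $v$ elements. By (4), every geometry containing $X_0$ has $W\ge v-(1+o(1))\Gamma$.

In case (a), concatenate $X_0$ with each animal of $V-|X_0|$ cells. The results are distinct, and by Lemma 1 there are at least $\kappa^{V-v}e^{-C\log^2V}$ of them.

In case (b), attach a straight row of $V-|X_0|$ cells to the last cell of $X_0$, in the first coordinate direction. Every lattice line in that direction meets the result in an interval, so the result is hole-free.

In both cases, (15) gives
$$Z\ge Z_0\,e^{-(1+o(1))\zeta\Gamma}. \tag{16}$$

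For an upper bound, define
$$D=|F|-W+\delta|Y|,\qquad\psi(s)=s-1-\log s\ge0.$$
Lemma 3 gives $D\ge\mathcal L$. Using $|F|=V-|Y|$ and $\zeta(V-v)=\mu(V-v)$, one obtains the identity
$$W^N=v^Ne^{\zeta(W-v)-\zeta v\psi(W/v)}=Z_0\exp\big(-\zeta(1-\delta)|Y|-\zeta D-\zeta v\,\psi(W/v)\big).$$
Here $\zeta(1-\delta)|Y|\ge\mu|Y|-\zeta$. In case (a) this follows from $\delta V\le1$, and in case (b) from $\zeta(1-\delta)\ge\rho_0(1-\delta)\ge\mu$. Setting
$$I=(1-\eta)D+v\,\psi(W/v),$$
one therefore has $W^N\le Z_0\,e^{\zeta}\,\kappa^{-|Y|}e^{-\eta\zeta\mathcal L}e^{-\zeta I}$. Lemma 5 and (15) now give, for every $s$,
$$\sum_{X:\,I\ge s}W^N\le Z_0\,e^{-\zeta s+o(1)\zeta\Gamma}. \tag{17}$$

### 5.2 Shape of the Core

Suppose $I\le2\Gamma$. Then $D\le3\Gamma=o(v)$ and $\psi(W/v)=o(1)$. Hence
$$W=(1+o(1))v,\qquad|F|=W+D-\delta|Y|=(1+o(1))v.$$
Lemma 4(ii) provides a set $G$ with
$$|G\triangle F|=o(v),\qquad\tfrac\lambda4\operatorname{Per}(G)\le\tfrac{1+\eta}{1-\eta}\,I. \tag{18}$$
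The isoperimetric inequality bounds $\frac\lambda4\operatorname{Per}(G)$ from below by $(1-o(1))\Gamma$. It follows that $I\ge(1-3\eta)\Gamma$, and this also holds trivially when $I>2\Gamma$. Combining it with (16) and (17) proves (6) once $4\eta\le\varepsilon$.

The same two bounds show that
$$\operatorname{Prob}\big(I\ge(1+2\eta)\Gamma\big)\le e^{-\eta\zeta\Gamma}.$$
Outside this event, (18) shows that the perimeter of $G$ is within a factor $1+C\eta$ of the minimum for its volume. By (5), after adjusting the radius, there is a ball $B$ of volume $v$ with
$$|F\triangle B|\le C\sqrt\eta\,v. \tag{19}$$
Since $F\subset X$, this bounds $|B\setminus\Omega|$. For the particle density, Lemma 3 gives
$$\int|\varphi-1_F|=|F|-W+2\int_Y\varphi\le5D+\delta|Y|=o(v).$$
Together with (19) and $W=(1+o(1))v$, this yields (7) for $\eta=c\varepsilon^2$. The Theorem is proved. ∎

### 5.3 Critical Density

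It remains to prove the Corollary. If $\rho\ge\mu$, then $v/V\to1$. By (7), $\mathcal A\le2\varepsilon+2(1-v/V)$ outside an event of probability at most $e^{-c\varepsilon^2\sqrt V}$. By (2), this event contributes nothing to the moments of $R$ as $V\to\infty$, and on its complement $R\le1+C\mathcal A$. Since $\varepsilon$ is arbitrary, this proves the first half of statement 1. Using case (b) of the Theorem, it also proves statement 2.

If $\rho<\mu$, then $\zeta=\mu$ and $v/V\to\gamma=\rho/\mu<1$. Equation (16) gives
$$Z\ge V^N\exp\big(\mu V(1-\gamma+\gamma\log\gamma)-o(V)\big),$$
and $1-\gamma+\gamma\log\gamma>0$. Every animal has weight at most $V^N$. Lemma 2, with $\alpha$ small, then gives $\operatorname{Prob}(\mathcal A\le\alpha)\le e^{-\alpha V}$. ∎

## 6. Discussion

Matter-induced isotropy survives the passage from a family of rectangles to the full set of lattice geometries. It also takes a stronger form, since the selected shape has the rotational symmetry of the particle dynamics and retains no memory of the cubic cells. The entropy of the larger ensemble adds a threshold that the rectangle model does not display. In the regime of case (a), at the density $0.01$ used in [1], the round core contains less than one percent of the cells. By (19), almost all other cells lie within distance $O(\lambda^{1/2d})$ of a vacant one.

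The closest results with a sum over shapes concern other systems. Freericks, Lieb and Ueltschi [12] bounded the free energy of lattice fermions in an arbitrary domain by volume and boundary terms and deduced segregation, without identifying a shape. A single random walk penalized by its range fills a ball [13, 14, 15]. There the ball is selected at leading order by the first Dirichlet eigenvalue, whereas here it is selected by a surface correction to an extensive free energy. Stability of the ball for integrated heat traces of individual domains is studied in [16].

Several of the methods have precedents. Replacing small holes by a coarse killing rate is in the spirit of Sznitman's enlargement of obstacles [17]. Lemma 4 is related to the convergence of Minkowski contents to the perimeter [18]. Coarse-graining followed by an isoperimetric argument is the standard route to equilibrium crystal shapes [19].

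Some growth of $\lambda$ is necessary in case (a). Each cell contributes its own ground state, so $W\ge V\lambda^de^{-d\pi\lambda^2/4}$. If $N\le V^\alpha$ with $\alpha<1$, and $1\le\lambda^2\le c(1-\alpha)\log V$, then $W/v\to\infty$. No ball of volume $v$ can then hold a positive fraction of the gas. The exponent in $(\log V)^2$ is not claimed to be optimal.

The shape at strictly fixed temperature has not been determined when holes are allowed or when $\rho\le\mu$. Rare defects then change the volume terms and require a further expansion. In addition, closeness to the ball is proved in volume, which does not exclude thin protrusions, and the statistics are Maxwell–Boltzmann as in [1]. Extending the result to quantum statistics, and to cell complexes that are not embedded in flat space, would bring it closer to atomistic models of spacetime.

## References

[1] Konopka T, Matter in toy dynamical geometries, arXiv:0903.4342.

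[2] Antunes PRS and Freitas P, Proc. R. Soc. A **469**, 20120492 (2013).

[3] Gittins K and Larson S, Asymptotic behaviour of cuboids optimising Laplacian eigenvalues, arXiv:1703.10249.

[4] Frank RL and Larson S, arXiv:2410.04769 and arXiv:2604.18262.

[5] Luttinger JM, J. Math. Phys. **14**, 586 (1973).

[6] Klarner DA, Canad. J. Math. **19**, 851 (1967).

[7] Jensen I and Guttmann AJ, Statistics of lattice animals (polyominoes) and polygons, arXiv:cond-mat/0007238.

[8] Janse van Rensburg EJ, J. Phys. A **25**, 3523 (1992).

[9] Bui V, An asymptotic lower bound on the number of polyominoes, arXiv:2211.14909.

[10] McKean HP and Singer IM, J. Differential Geom. **1**, 43 (1967).

[11] Fusco N, Maggi F and Pratelli A, Ann. of Math. **168**, 941 (2008).

[12] Freericks JK, Lieb EH and Ueltschi D, Segregation in the Falicov–Kimball model, arXiv:math-ph/0107003.

[13] Bolthausen E, Ann. Probab. **22**, 875 (1994).

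[14] Berestycki N and Cerf R, The random walk penalised by its range in dimensions $d\ge3$, arXiv:1811.04700.

[15] Ding J, Fukushima R, Sun R and Xu C, Geometry of the random walk range conditioned on survival among Bernoulli obstacles, arXiv:1806.08319.

[16] Kalaj D, Regularized Dirichlet traces: stability of the ball and boundary corrections, arXiv:2612.05982.

[17] Sznitman A-S, *Brownian Motion, Obstacles and Random Media*, Springer (1998).

[18] Chambolle A, Lisini S and Lussardi L, A remark on the anisotropic outer Minkowski content, arXiv:1203.5190.

[19] Bodineau T, Ioffe D and Velenik Y, J. Math. Phys. **41**, 1033 (2000).
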